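\documentclass[prd, amsmath, amssymb, nofootinbib, aps, letterpaper]{revtex4}
\usepackage{bm}

\begin{document}

\title{Accelerated-Cherenkov radiation to all orders in acceleration and recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the light emitted by a Dirac electron that is accelerated by a constant electric field in a transparent, dispersive medium. At lowest order in the fine structure constant, the photon distribution is obtained in closed form at all angles, to all orders in the acceleration and the recoil, including spin and Pauli blocking by vacuum pairs. It yields a generalized Frank-Tamm formula whose leading acceleration correction is exact in the recoil and has a uniformly bounded remainder. The low-frequency cutoff predicted by an earlier detector model is absent: acceleration enhances soft emission. Recoil can reverse the sign of this correction. At the edge of the Cherenkov cone it produces a Planck factor at the Unruh temperature, with the recoil energy as the gap.
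\end{abstract}

\maketitle

\section{Introduction}

The Frank-Tamm formula \cite{frank} describes a charge whose velocity never changes. The recoil and spin of the charge were incorporated by Ginzburg and Sokolov \cite{ginzburg, sokolov}, and these corrections have been revisited for shaped electrons \cite{kaminer}. The influence of an external field was taken up by Musakhanyan and Nikishov \cite{musakhanyan}. Circular motion in a medium has a well developed quantum theory \cite{schwinger, artemenko}, and rectilinear acceleration through the threshold has been studied classically \cite{afanasiev}. Lynch, Cohen, Hadad and Kaminer \cite{lynch} combined longitudinal acceleration with recoil by placing an Unruh-DeWitt detector, with the recoil energy as its gap, on a hyperbolic world line. In a short-time approximation they obtained a generalized Frank-Tamm formula with a low-frequency cutoff and a spectral peak. The detector model was later applied to channeling radiation \cite{lynch2}. A recent covariant treatment of Cherenkov friction is restricted to uniform motion and leaves the accelerated case open even classically \cite{price}.

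Here we solve the problem of Ref.~\cite{lynch} in QED, with no prescribed world line, no assumed gap, and no short-time or weak-recoil approximation. We use exact Dirac states in the accelerating field. In vacuum, emission from such states was computed by Nikishov \cite{nikishov}, who found confluent hypergeometric amplitudes; the classical spectrum is in Ref.~\cite{ritus}. The formulation in terms of mean photon numbers is described by Adorno, Gavrilov and Gitman \cite{adorno}, who evaluate the emission from the unstable vacuum. All of these vacuum calculations have $|k_z|\le\omega$, whereas Cherenkov photons have $|k_z|>\omega$. We treat both regions, reduce the spin sums to two special functions, and control the passage to the Frank-Tamm formula with error bounds. We have not been able to consult the text of Ref.~\cite{musakhanyan}, and we claim no priority for the classical limit of our result.

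Section II gives the emission amplitude and the exact photon distribution. Section III converts it into a Cherenkov rate and examines the acceleration correction, the proposed cutoff and peak, and the thermal factor. Section IV concludes, and the derivations are collected in the appendix. We set $\hbar$, $k_B$ and the vacuum speed of light to one.

\section{Photon emission via accelerated Dirac states}

Consider an electron of mass $m$ subject to a constant force $F>0$ along $z$, so that its proper acceleration is $\bar a=F/m$. The medium is homogeneous, isotropic and nonmagnetic, and enters only through a real index $n=n(\omega)$. The force is treated exactly and the coupling to photons at order $\alpha$. We choose the origin of time so that the kinetic momentum along $z$ is $Ft$. The electron then slows down for $t<0$ and speeds up for $t>0$. Apart from a spatial plane wave, the Dirac modes are
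\begin{equation}
\psi(t)=\left[f(t)+h(t)\,\mathbf m\cdot\bm\eta\right]\chi,\qquad
\mathbf m=(p_x,p_y,m),\qquad \bm\eta=(\alpha_x,\alpha_y,\gamma^0),
\label{mode}
\end{equation}
where $\chi$ is a constant unit spinor with $\alpha_z\chi=\chi$. We write $\psi_\pm$ for the modes of positive and negative energy in the remote past.

Since the field can create pairs, we compute the mean number of photons produced with the electron present, minus the number produced without it. This is
\begin{equation}
\frac{dN}{d\omega\, d\Omega}=\frac{\alpha n\omega}{4\pi^2}\sum\left[|M_+(k)|^2-|M_-(-k)|^2\right],\qquad
M_\pm(k)=\int dt\,e^{i\omega t}\,\psi_\pm'^{\dagger}\,\bm\alpha\cdot\mathbf e\,\psi_+ .
\label{number}
\end{equation}
The primed mode has momentum $\mathbf p-\mathbf k$, and $-k$ reverses both $\omega$ and $\mathbf k$. The sum runs over the polarization $\mathbf e$ and the final spin, and averages over the initial spin. The second term is the Pauli blocking of vacuum processes that would end in the occupied state. For any initial transverse momentum, the amplitude is
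\begin{equation}
M=\chi'^\dagger\Big\{e_z(A-B\,\mathbf m\cdot\mathbf m')+\mathbf e_\perp\cdot(C\mathbf m+D\mathbf m')
+i\bm\tau\cdot\big[e_zB\,\mathbf m\times\mathbf m'+\mathbf e_\perp\times(C\mathbf m-D\mathbf m')\big]\Big\}\chi .
\label{amplitude}
\end{equation}
Here $\bm\tau$ are Pauli matrices, $\mathbf e_\perp=(e_x,e_y,0)$, and
\begin{equation}
(A,B,C,D)=\int dt\,e^{i\omega t}\,(f'^*f,\;h'^*h,\;f'^*h,\;h'^*f).
\label{overlaps}
\end{equation}
All four integrals are evaluated in the appendix.

We now take the electron to move along the field, $\mathbf p_\perp=0$. For emission at angle $\theta$ to the $z$ axis, let $c=\cos\theta$, $s=\sin\theta$, and
\begin{gather}
\kappa=n\omega s,\qquad \mu^2=m^2+\kappa^2,\qquad x=k_z^2-\omega^2=\omega^2(n^2c^2-1),\qquad \Delta=\kappa^2+x=(n^2-1)\omega^2,\nonumber\\
\lambda=\frac{m^2}{F},\qquad \lambda'=\frac{\mu^2}{F},\qquad \sigma=\frac{\kappa^2}{2F},\qquad \rho=\frac{x}{2F}.
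\label{variables}
\end{gather}
The answer depends on two Tricomi functions, taken on the principal branch,
\begin{equation}
\phi_j=e^{-\pi\lambda'/4}\,U\!\left(\frac{i\lambda'}{2},\,j+i\sigma,\,i\rho\right),\qquad j=0,1,
\label{phi}
\end{equation}
through the combination
\begin{gather}
\mathcal S(c)=P\,\mathcal H+\frac{2\omega^2s^2}{x^2}\left(\mathcal V+nc\Delta\,w\right),\nonumber\\
P=2+\frac{(n^2+1)\omega^2s^2}{x},\qquad
\mathcal H=\frac{\kappa^2|\phi_1|^2+m^2|\phi_0|^2}{\mu^2},\qquad
\mathcal V=2m^2|\phi_0|^2+\kappa^2w,
\label{S}
\end{gather}
with $w=1$ for $x>0$ and $w=e^{-\pi\lambda'}$ for $x<0$. The photon distribution is
\begin{equation}
\frac{dN}{d\omega\,d\Omega}=\frac{\alpha n\omega}{4\pi F}\times
\begin{cases}
(1-e^{-\pi\lambda})\,\mathcal S(c)-e^{-\pi\lambda'}\,\mathcal S(-c), & c>1/n,\\[2pt]
(1-e^{-\pi\lambda})\,\mathcal S(c)-e^{-\pi\lambda}\,\mathcal S(-c), & |c|<1/n,\\[2pt]
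(1-e^{-\pi\lambda}-e^{-\pi\lambda'})\,\mathcal S(-c), & c<-1/n.
\end{cases}
\label{main}
\end{equation}
Equation (\ref{main}) is our main result. It holds for every field strength, frequency and dispersion law. The first line is the Cherenkov radiation of the accelerating electron and the last is that of the decelerating electron. The middle line is the radiation at angles that no Cherenkov cone reaches. The distribution is singular at $|c|=1/n$ because the electron spends an unlimited time near the speed of light.

The exponentials in Eq.~(\ref{main}) come from pair creation. For $c>1/n$ we have $0\le\mathcal S(-c)\le\mathcal S(c)$, so the explicit pair factors multiply $\mathcal S(c)$ by a number between $1-2e^{-\pi\lambda}$ and $1$. At $F=1$ GeV/m one has $\pi\lambda\approx4\times10^9$, and we omit these factors in the next section. The two cones are then mirror images, so acceleration and deceleration give the same emission.

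\section{Cherenkov emission under acceleration and recoil}

Let $n>1$. An electron with momentum $p=m\gamma\beta$ and energy $E=m\gamma$ has the recoil-corrected Cherenkov angle \cite{ginzburg}
\begin{equation}
c=\frac{1+\Delta/(2\omega E)}{n\beta}.
\label{angle}
\end{equation}
As $p$ grows from threshold to infinity, $c$ decreases monotonically from $1$ to $1/n$. We define $(d\Gamma/d\omega)\,dt$ as the number of photons per unit frequency found in the annulus that this cone sweeps out while $p$ increases by $F\,dt$. This is a photon count and requires no assignment of emission times. Equation (\ref{main}) gives the generalized Frank-Tamm formula
\begin{equation}
\frac{d\Gamma}{d\omega}=\frac{\alpha J}{4Ep}\,\mathcal S(c),\qquad
J=\sqrt{\Delta^2+4m^2x}=\frac{2m\omega(1+\xi)}{\gamma\beta},\qquad
\xi=\frac{(n^2-1)\gamma\omega}{2m}.
\label{rate}
\end{equation}
The parameter $\xi$ measures the recoil. The acceleration is measured by
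\begin{equation}
\epsilon=\frac{2F}{J}=\frac{\bar a\gamma\beta}{\omega(1+\xi)}.
\end{equation}
For $\epsilon\ll1$, Eq.~(\ref{rate}) has the usual meaning of an instantaneous rate. For larger $\epsilon$ it should be read as the count in the annulus.

At zero acceleration we recover the quantum Frank-Tamm formula, including its spin term \cite{sokolov, kaminer},
\begin{equation}
\frac{d\Gamma_0}{d\omega}=\alpha\beta s^2+\frac{\alpha(n^2-1)\omega^2}{2\beta E^2}.
\label{zeroth}
\end{equation}
There is no correction linear in $F$. The quadratic correction, exact in the recoil, is
\begin{equation}
\frac{d\Gamma_2}{d\omega}=\frac{2\alpha m^2F^2}{EpJ^6}\Big\{2\mu^2\omega^2s^2\left(6m^2x+5x\Delta-\Delta^2\right)
+Px\left[\mu^2x\Delta+(\Delta-2x)(\Delta^2-3x\Delta-2m^2x)\right]\Big\}.
\label{second}
\end{equation}
We prove in the appendix that, for all values of the parameters,
\begin{equation}
\left|\frac{d\Gamma}{d\omega}-\frac{d\Gamma_0}{d\omega}\right|\le12\,\epsilon^2\,\frac{d\Gamma_0}{d\omega},\qquad
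\left|\frac{d\Gamma}{d\omega}-\frac{d\Gamma_0}{d\omega}-\frac{d\Gamma_2}{d\omega}\right|\le K\epsilon^4\,\frac{d\Gamma_0}{d\omega},
\label{bounds}
\end{equation}
where $K$ is an absolute constant. The bounds are thus uniform from the Cherenkov threshold to the ultrarelativistic limit.

We can now test the cutoff of Ref.~\cite{lynch}. For $c>1/n$ every term of Eq.~(\ref{S}) is nonnegative and $\mathcal H>0$, so the rate never vanishes above threshold. In the classical limit, where $m\to\infty$ at fixed $\bar a$ and $\omega$, it becomes
\begin{equation}
\frac{d\Gamma}{d\omega}=\alpha\beta\left(1-\frac{1}{n^2\beta^2}\right)\Lambda\!\left(\frac{\omega}{\bar a\gamma\beta}\right),\qquad
\Lambda(X)=\frac{\pi X}{2}\left|H_1^{(1)}(X)\right|^2 .
\label{classical}
\end{equation}
By Nicholson's formula, $\Lambda$ decreases monotonically to $1$ (Ref.~\cite{watson}, Sec.~13.74). Its limiting forms are $1+3/(8X^2)+\dots$ at large $X$ and $2/(\pi X)$ at small $X$. Acceleration therefore enhances the classical emission at every frequency, and at constant $n$ the spectrum has no peak. The $1/\omega$ growth at low frequency also holds in the full quantum result. Once the first recoil correction is included, $s^2$ decreases with $\omega$ as well, so the two opposing trends that produced the peak of Ref.~\cite{lynch} act in the same direction.

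As an example, take $n=1.5$, $\beta=0.7$ and $F=1$ GeV/m, for which Ref.~\cite{lynch} places the cutoff at $1.7\times10^{-3}$ eV. At that frequency $\epsilon\approx0.22$. The first bound in Eq.~(\ref{bounds}) already keeps the rate above $0.4\,d\Gamma_0/d\omega$, and Eq.~(\ref{classical}) gives about $1.02$ times the Frank-Tamm value.

The disagreement has two sources. The rate in Ref.~\cite{lynch} assigns the interference between two points of the world line to their midpoint. It agrees with ours as $\bar a\to0$, but it is a Wigner-type quantity and does not count the photons in any set of modes. In addition, it is evaluated there in a short-time approximation. In the appendix we evaluate it exactly at zero gap. As $\omega\to0$ it diverges to $+\infty$ for the parameters above and to $-\infty$ for $n\beta=1.25$. Its zeros therefore cannot be interpreted as spectral cutoffs.

Recoil does leave distinctive signatures. For $\omega\ll m\sin\theta$ at fixed $n$, and any $\xi$, Eq.~(\ref{second}) reduces to
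\begin{equation}
\frac{d\Gamma_2/d\omega}{d\Gamma_0/d\omega}\simeq\frac{\bar a^2\gamma^2\beta^2}{8\omega^2(1+\xi)^4}\left[3-\frac{5\beta^2\xi^2}{(1+\xi)^2}\right].
\label{soft}
\end{equation}
Recoil first suppresses the enhancement and then reverses its sign, at $\xi=(3+\sqrt{15})/2\approx3.44$ for $\beta\to1$. Because $\xi$ grows with $\gamma$, this happens even for optical photons. For $n=1.5$ and $\omega=2$ eV the reversal occurs at an electron energy of about $0.7$ TeV.

A second signature is nonperturbative in $\epsilon$. As $c\to1/n$ at fixed frequency, Eq.~(\ref{main}) becomes
\begin{equation}
\frac{dN}{d\omega\,d\Omega}\simeq\frac{\alpha(n^2-1)^2\omega}{\pi nF\,(n^2c^2-1)^2}\times
\begin{cases}1+n_B, & c>1/n,\\ n_B, & c<1/n,\end{cases}
\qquad n_B=\frac{1}{e^{\Delta E/T}-1},
\label{planck}
\end{equation}
with
\begin{equation}
\Delta E=\frac{(n^2-1)\omega^2}{2m},\qquad T=\frac{\bar a}{2\pi}.
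\label{gap}
\end{equation}
The photon numbers just outside and just inside the limiting cone are in the Boltzmann ratio $e^{-\Delta E/T}$ at the Unruh temperature \cite{unruh}. The gap is precisely the one postulated in Ref.~\cite{lynch}, and here it is derived without assuming $\omega\ll m$. Detector-like behavior of charges that change their mass in an electric field is known \cite{ritus2, parentani}, as is the link between the Unruh and anomalous Doppler effects \cite{frolov}. Equation (\ref{planck}) locates such a thermal factor in the angular distribution of Cherenkov light, with the transverse recoil supplying the change of mass from $m$ to $\mu$. For $n=1.5$ and $F=1$ GeV/m, $\Delta E$ equals $T$ at $\omega\approx7$ eV. The relevant angular range, $|n^2c^2-1|\lesssim(\bar a/\omega)^2$, is then very narrow.

These results concern an unbounded uniform field in a transparent medium. Absorption, multiple scattering, a finite acceleration length and higher orders in $\alpha$ are not included, and an experimental proposal would have to account for them.

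\section{Conclusions}

We have obtained the order-$\alpha$ accelerated-Cherenkov distribution of a Dirac electron in closed form, to all orders in acceleration and recoil. It reduces to the quantum Frank-Tamm formula with an explicit quadratic correction and a uniform remainder. The photon count has no low-frequency cutoff, and soft emission is enhanced. The combined presence of acceleration and recoil shows itself in a sign reversal of the correction and in a Planck factor at the edge of the cone, which gives the recoil gap of the detector model a derivation from QED.

\section{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\subsection{Photon emission via accelerated Dirac states}

Throughout this subsection $\mathbf p_\perp$ is arbitrary. We write $m_\perp=|\mathbf m|$, $\mu=|\mathbf m'|$, $\lambda=m_\perp^2/F$ and $\lambda'=\mu^2/F$, together with
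\begin{equation}
\nu=i\lambda/2,\qquad \nu'=i\lambda'/2,\qquad i\sigma=\nu'-\nu,\qquad k_\pm=\omega\pm k_z,\qquad \rho=-k_+k_-/2F .
\end{equation}
The Dirac Hamiltonian is $Ft\,\alpha_z+\mathbf m\cdot\bm\eta$. Since $\mathbf m\cdot\bm\eta$ anticommutes with $\alpha_z$ and squares to $m_\perp^2$, Eq.~(\ref{mode}) is a solution when
\begin{equation}
i\dot f=Ft\,f+m_\perp^2h,\qquad i\dot h=f-Ft\,h,
\label{LZ}
\end{equation}
and its squared norm is $|f|^2+m_\perp^2|h|^2$. This is the Landau-Zener problem, which we solve by a Fourier integral as Majorana did \cite{majorana}:
\begin{gather}
(f,h)=\frac{e^{iFt^2/2}}{\sqrt{4\pi F}}\int dq\,\Phi_\pm(q)\left(1,\frac1q\right)e^{iq^2/4F-iqt},\nonumber\\
\Phi_+=\sqrt{1-e^{-\pi\lambda}}\;\Theta(q)\,q^{-\nu},\qquad \Phi_-=e^{-\pi\lambda/2}(q+i0)^{-\nu}.
\label{fourier}
\end{gather}
The endpoint $q=0$ is defined by analytic continuation in $\nu$. One integration by parts verifies Eq.~(\ref{LZ}). For $\Phi_+$ and $t\to-\infty$ only the endpoint contributes, so $f\to0$ and $m_\perp|h|\to1$. Here we used
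\begin{equation}
m_\perp^2|\Gamma(\nu)|^2=\frac{4\pi F\,e^{-\pi\lambda/2}}{1-e^{-\pi\lambda}}.
\label{gamma}
\end{equation}
For $\Phi_-$ the contour can be lifted off the origin and only the saddle at $q\simeq2Ft$ contributes, so $|f|\to1$ and $h\to0$. As $Ft\to-\infty$ these are the normalized states of positive and negative energy, respectively.

To obtain Eq.~(\ref{number}), expand the Dirac field in these modes. At order $\alpha$, a state with occupation numbers $N_i$ produces $\sum_{ij}|M_{ji}|^2N_i(1-N_j)$ photons per mode, up to normalization. Diagonal elements vanish for $\mathbf k\ne0$. Filling one positive-energy state adds the transitions from it to the other positive-energy states and removes the transitions into it from the negative-energy states. By Hermitian conjugation the latter have the modulus of $M_-(-k)$. The photon normalization $(2\omega nn_g)^{-1/2}$, with $n_g=d(n\omega)/d\omega$, and the measure $d^3k=n^2\omega^2n_g\,d\omega\,d\Omega$ give the prefactor.

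On the subspace $\alpha_z=1$, odd products of the $\eta_i$ have zero matrix elements and $\eta_i\eta_j=\delta_{ij}+i\varepsilon_{ijk}\tau_k$. Substitution of Eq.~(\ref{mode}) then gives Eq.~(\ref{amplitude}). The final mode obeys Eq.~(\ref{LZ}) with $m_\perp\to\mu$ and $Ft\to Ft-k_z$. Differentiating $f'^*f$ and $h'^*h$ and taking the Fourier transform, we find
\begin{equation}
k_-A=m_\perp^2C-\mu^2D,\qquad k_+B=D-C,
\label{ward}
\end{equation}
so only $C$ and $D$ are needed. When Eq.~(\ref{fourier}) is inserted in Eq.~(\ref{overlaps}), the terms quadratic in $t$ cancel and the time integral sets $q=q'+k_+$. Up to a common phase,
\begin{equation}
(C,D)=\frac{1}{2F}\int dq'\,\Phi'(q')^*\,\Phi_+(q)\left(\frac1q,\frac1{q'}\right)e^{iq'k_-/2F}.
\label{convolution}
\end{equation}
This step is Parseval's theorem if we take ${\rm Re}(-\nu),{\rm Re}(-\nu')>1/2$ and damp the $q$ integrals exponentially. The regulators are then removed in the sense of distributions in $\omega$. The result is a smooth function for $k_\pm\ne0$.

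We evaluate Eq.~(\ref{convolution}) with the representation \cite{dlmf}
\begin{equation}
\Gamma(a)U(a,b,z)=\int_0^\infty du\,u^{a-1}(1+u)^{b-a-1}e^{-zu}
\label{euler}
\end{equation}
and write $U_j=U(\nu'+j,1+i\sigma,i\rho)$. For $M_+(k)$ with $k_+>0$, the substitution $q'=k_+u$ gives
\begin{equation}
(C,D)=\mathcal N\,\Gamma(\nu')\,(\nu'U_1,\;U_0),\qquad
|\mathcal N|^2=\frac{(1-e^{-\pi\lambda})\,W'}{4F^2},
\label{typeI}
\end{equation}
with $W'=1-e^{-\pi\lambda'}$. We call this type I. For $M_+(k)$ with $k_+<0$, the substitution $q=|k_+|u$ gives
\begin{equation}
(C,D)=\mathcal N\int_0^\infty du\,u^{-\nu}(1+u)^{\nu'}e^{i\rho u}\left(\frac1u,\frac1{1+u}\right),
\label{typeIIint}
\end{equation}
with the same $W'$. Kummer's transformation $U(a,b,z)=z^{1-b}U(a-b+1,2-b,z)$ turns this into
\begin{equation}
(C^*,D^*)=\mathcal N^*\,\Gamma(\nu)\,(i\rho)^{i\sigma}\,(U_0,\;\nu U_1),
\label{typeII}
\end{equation}
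which we call type II.

The Pauli term $M_-(-k)$ has $q'=q+k_+$ and the phase $e^{-iq'k_-/2F}$. For $k_+>0$ we have $q'>0$, and we obtain Eq.~(\ref{typeIIint}) with $W'=e^{-\pi\lambda'}$. For $k_+<0$ we have $\rho>0$, and the integrand contains $e^{-\pi\lambda'/2}u^{-\nu}(u-1-i0)^{\nu'}e^{-i\rho u}$. We rotate the contour into the lower half plane and set $u=e^{-i\pi}u'$. The two powers supply the factors $e^{-\pi\lambda/2}$ and $e^{\pi\lambda'/2}$, and we again obtain Eq.~(\ref{typeIIint}), now with $W'=e^{-\pi\lambda}$.

\subsection{Spin and polarization sums}

Now set $\mathbf p_\perp=0$, so that $\mathbf m=(0,0,m)$ and $\mathbf m'=(-\kappa,0,m)$. Let $G=C-D$ and $W=\mu^2|D|^2-m^2|C|^2$. The spin sum of Eq.~(\ref{amplitude}) is the squared modulus of the scalar part plus that of the vector part. The polarization $(0,1,0)$ contributes $\kappa^2|D|^2+m^2|G|^2$. By Eq.~(\ref{ward}), the polarization $(c,0,-s)$ contributes
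\begin{equation}
\left|\kappa D\,\frac{n-c}{nc-1}-\frac{2m^2\omega s}{x}\,G\right|^2+m^2|G|^2\left(\frac{n+c}{nc+1}\right)^2 .
\end{equation}
The cross term equals $-2m^2\,{\rm Re}(GD^*)\,Q(c)$, where $Q(c)=2\omega^2s^2(\kappa^2+nc\Delta)/x^2$. We eliminate it with
\begin{equation}
-2m^2\,{\rm Re}(GD^*)=W-\kappa^2|D|^2+m^2|G|^2,\qquad
1+\left(\frac{n\mp c}{nc\mp1}\right)^2=P+Q(\pm c).
\end{equation}
The total is
\begin{equation}
\sum|M|^2=P\left(\kappa^2|D|^2+m^2|G|^2\right)+\frac{2\omega^2s^2}{x^2}\left(2m^2\mu^2|G|^2+\kappa^2W+nc\Delta\,W\right).
\label{spinsum}
\end{equation}
This expression is unchanged under $k\to-k$, so it also applies to the Pauli term.

Define $\phi_2=e^{-\pi\lambda'/4}(im\mu/2F)\,U_1$. The contiguous relation $U(a,b,z)-aU(a+1,b,z)=U(a,b-1,z)$ gives $\phi_0=\phi_1-(\mu/m)\phi_2$. Using Eq.~(\ref{gamma}) and $|(i\rho)^{i\sigma}|^2=e^{-\pi\sigma\,{\rm sgn}\rho}$, we have up to a common phase
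\begin{align}
\text{type I:}\quad(\mu D,mC)&=\sqrt{\frac{\pi}{F}\left(1-e^{-\pi\lambda}\right)}\;(\phi_1,\phi_2),\nonumber\\
\text{type II:}\quad(mC,\mu D)&=\sqrt{\frac{\pi}{F}\,W'e^{\pi\sigma(1-{\rm sgn}\rho)}}\;(\phi_1^*,\phi_2^*).
\label{weights}
\end{align}
Differentiating the type I integrals in $\rho$, and using $\int du\,\partial_u[u^{\nu'}(1+u)^{-\nu}e^{-i\rho u}]=0$, gives
\begin{equation}
2iFx\,\partial_x\phi_1=\mu^2\phi_1-m\mu\,\phi_2,\qquad
2iFx\,\partial_x\phi_2=m\mu\,\phi_1-(m^2+x)\,\phi_2 ,
\label{ode}
\end{equation}
where $m$, $\mu$ and $F$ are held fixed. It follows that $|\phi_1|^2-|\phi_2|^2$ is constant on each half line. Since $U(a,b,z)\sim z^{-a}$ at infinity, the constant is the $w$ of Eq.~(\ref{S}). In particular $|\phi_1|>|\phi_2|$, which implies $\mathcal H>0$.

With $R_0=|\phi_1|^2+|\phi_2|^2$ and $R_1+iR_2=2\phi_1^*\phi_2$, the functions in Eq.~(\ref{S}) are
\begin{equation}
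\mathcal H=R_0-\frac m\mu R_1,\qquad \mathcal V=(m^2+\mu^2)R_0-2m\mu R_1 .
\label{HV}
\end{equation}
For type I, Eq.~(\ref{spinsum}) is $\mathcal S(c)$ times the squared prefactor in Eq.~(\ref{weights}). The exchange $(\phi_1,\phi_2)\to(\phi_2^*,\phi_1^*)$ preserves $R_0$ and $R_1$ and reverses the sign of $W$. Type II therefore gives $\mathcal S(-c)$ times its squared prefactor, which also shows that $\mathcal S(-c)\ge0$. Inserting the values of $W'$, with $2\pi\sigma=\pi(\lambda'-\lambda)$, in Eq.~(\ref{number}) yields Eq.~(\ref{main}).

\subsection{Cherenkov emission under acceleration and recoil}

Equation (\ref{angle}) states that $2(pk_z-E\omega)=\Delta$. The identity $(Ek_z-p\omega)^2-(pk_z-E\omega)^2=m^2x$ then gives
\begin{equation}
J=2(Ek_z-p\omega),\qquad 2xp=\omega(J+nc\Delta),\qquad \frac{dc}{dp}=-\frac{J}{2n\omega Ep}.
\label{kinematics}
\end{equation}
Multiplying $\alpha n\omega\mathcal S/(4\pi F)$ by $2\pi F|dc/dp|$ gives Eq.~(\ref{rate}).

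To expand it we use adiabatic iteration \cite{berry}, followed by an estimate of the error. We regard $x>0$ as the independent variable at fixed $m$, $\mu$ and $F$, and in this subsection a prime denotes $\partial_x$. Let $\Sigma=m^2+\mu^2+x$ and $b=2m\mu$, so that $J^2=\Sigma^2-b^2$. Equation (\ref{ode}) implies
\begin{equation}
2Fx\,R_0'=-bR_2,\qquad 2Fx\,R_1'=-\Sigma R_2,\qquad 2Fx\,R_2'=\Sigma R_1-bR_0 .
\end{equation}
In terms of $R_\parallel=(\Sigma R_0-bR_1)/J$ and $R_\perp=(\Sigma R_1-bR_0)/J$, this is
\begin{equation}
R_\parallel'=gR_\perp,\qquad R_\perp'=gR_\parallel-\Omega R_2,\qquad R_2'=\Omega R_\perp,\qquad
g=\frac{b}{J^2},\qquad \Omega=\frac{1}{\epsilon x},
\label{bloch}
\end{equation}
with $(R_\parallel,R_\perp,R_2)\to(1,0,0)$ as $x\to\infty$. Equation (\ref{HV}) becomes
\begin{equation}
\mathcal H=\frac{\Delta}{J}\left[R_\parallel+\frac m\mu\,\frac{\kappa^2-x}{\kappa^2+x}\,R_\perp\right],\qquad
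\mathcal V=\frac{\kappa^2\Delta+2m^2x}{J}\left[R_\parallel-\frac{bx}{\kappa^4+(m^2+\mu^2)x}\,R_\perp\right].
\label{HVframe}
\end{equation}
In both brackets the coefficient of $R_\perp$ has modulus at most one.

At zeroth order $R_\parallel=1$ and $R_\perp=0$. Using $(n^2+1)x+2\kappa^2=\Delta(n^2c^2+1)$ and Eq.~(\ref{kinematics}), we find
\begin{equation}
J\mathcal S=2\Delta+\frac{\omega^2s^2}{x^2}(J+nc\Delta)^2=2\Delta+4p^2s^2,
\end{equation}
which is Eq.~(\ref{zeroth}).

For the higher orders introduce $y=bx/J^2$ and $v=x\Sigma/J^2$. They satisfy $0<v<1$, because $J^2-x\Sigma=\kappa^4+(m^2+\mu^2)x$. They also satisfy $0<y\le1/2$, because $b\le2m^2+\kappa^2$. Their derivatives close among themselves:
\begin{equation}
x\epsilon'=-v\epsilon,\qquad xy'=y(1-2v),\qquad xv'=v-v^2-y^2 .
\end{equation}
Hence the operator $\mathcal D=\epsilon x\partial_x$ maps $\epsilon^ky$ times a polynomial in $(v,y)$ to $\epsilon^{k+1}y$ times another such polynomial, with numerical coefficients. With $r=g/\Omega=\epsilon y$,
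\begin{equation}
\mathcal Dr=\epsilon^2y(1-3v),\qquad
\zeta\equiv\frac{r^3}{2}-\mathcal D^2r=-\epsilon^3y\left(1-10v+15v^2+\tfrac52y^2\right).
\end{equation}
Consider the two trial solutions
\begin{equation}
\mathbf R^{(2)}=\left(1+\tfrac12r^2,\;\mathcal Dr,\;r\right),\qquad
\mathbf R^{(4)}=\left(1+\tfrac12r^2,\;\mathcal D(r+\zeta),\;r+\zeta\right).
\end{equation}
Both tend to $(1,0,0)$ at infinity. Substituted in Eq.~(\ref{bloch}), they leave the defects $(0,-\Omega\zeta,0)$ and $(-g\mathcal D\zeta,\Omega\mathcal D^2\zeta,0)$. Since $\Omega\epsilon y=g$, the norms of these defects are at most $7g\epsilon^2$ and $K_1g\epsilon^4$, with $K_1$ an absolute constant.

The symmetric part of the matrix in Eq.~(\ref{bloch}) has norm $g$. The propagator from $\tilde x$ down to $x$ therefore has Euclidean norm at most $\exp\int_x^{\tilde x}g$. This stays finite as $\tilde x\to\infty$, so there is no boundary term at infinity. It is also at most $J(\tilde x)/J(x)$, because $g\le J'/J$. By variation of constants, a defect bounded by $K_0\,g\epsilon^k$ produces an error of at most
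\begin{equation}
K_0\int_J^\infty\frac{d\tilde J}{\tilde J}\,\frac{\tilde J}{J}\left(\frac{2F}{\tilde J}\right)^k=\frac{K_0\,\epsilon^k}{k-1}.
\end{equation}
Applied to $\mathbf R^{(2)}$, this shows that each bracket in Eq.~(\ref{HVframe}) differs from one by at most $(7\sqrt2+\frac18+1)\epsilon^2<12\epsilon^2$. Applied to $\mathbf R^{(4)}$, it gives
\begin{equation}
R_\parallel=1+\tfrac12\epsilon^2y^2+O(\epsilon^4),\qquad R_\perp=\epsilon^2y(1-3v)+O(\epsilon^4),
\end{equation}
with absolute constants. For $c>1/n$ the three terms of $\mathcal S$ are nonnegative and the term $nc\Delta w$ receives no correction. Relative bounds on $\mathcal H$ and $\mathcal V$ thus carry over to $\mathcal S$, which proves Eq.~(\ref{bounds}). The second-order terms are
\begin{equation}
\delta\mathcal H=\frac{2m^2x\,\epsilon^2}{J^5}\left[\mu^2x\Delta+(\Delta-2x)(\Delta^2-3x\Delta-2m^2x)\right],\qquad
\delta\mathcal V=\frac{2m^2\mu^2x^2\epsilon^2}{J^5}\left(6m^2x+5x\Delta-\Delta^2\right),
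\end{equation}
and they give Eq.~(\ref{second}). For $\omega\ll ms$, the braces in Eq.~(\ref{second}) reduce to $m^2\omega^2s^2(3J^2-5\Delta^2)$. The omitted terms are smaller than $m^2\omega^2s^2J^2$ by a factor $O(\omega^2/m^2s^2)$. With $\Delta/J=\beta\xi/(1+\xi)$ we obtain Eq.~(\ref{soft}).

\subsection{Classical, soft and thermal limits}

In the classical limit $\lambda\to\infty$ and $\sigma\to0$ at fixed $X=\sqrt x/\bar a$. We use
\begin{equation}
\lim_{a\to\infty}\Gamma(1+a-b)\,U(a,b,z/a)=2z^{(1-b)/2}K_{b-1}(2\sqrt z)
\end{equation}
(Ref.~\cite{abramowitz}, Eq.~13.3.3). This follows term by term from the Kummer series, and holds for $|\arg a|<\pi$ locally uniformly in $b$ and $z$. For $x>0$ we have $2\sqrt z\to iX$ and $|K_1(iX)|=\frac\pi2|H_1^{(1)}(X)|$. Hence $\lambda|\phi_0|^2\to\frac\pi4X^2|H_1^{(1)}(X)|^2$, while $|\phi_1|^2=O(\lambda)$. Only the term $2m^2|\phi_0|^2$ survives in $\mathcal S/F$. Since $J\simeq2m\sqrt x$ and $x\to\omega^2/\gamma^2\beta^2$, Eq.~(\ref{rate}) becomes Eq.~(\ref{classical}).

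The other two limits follow from $U(a,b,z)\to\Gamma(1-b)/\Gamma(1+a-b)$ as $z\to0$, which is valid for ${\rm Re}\,b<1$ \cite{dlmf}. As $\omega\to0$ with $n$ finite, $|\phi_0|^2\to(1-e^{-\pi\lambda})/\pi\lambda$ and $\phi_1$ grows only logarithmically. The term $2m^2|\phi_0|^2$ again dominates, and
\begin{equation}
\frac{d\Gamma}{d\omega}\simeq\alpha\beta s^2\,\frac{2\bar a\gamma\beta}{\pi\omega}\left(1-e^{-\pi\lambda}\right).
\end{equation}

As $c\to1/n$ at fixed $\omega$, we have $\kappa^2\to\Delta$ and $2\pi\sigma\to\pi\Delta/F=\Delta E/T$. The function $\phi_1$ stays bounded, so $P\mathcal H=O(1/x)$ is subleading. On both sides of $x=0$,
\begin{equation}
2m^2|\phi_0|^2\to2m^2e^{-\pi\lambda'/2}\left|\frac{\Gamma(1-i\sigma)}{\Gamma(1+\nu)}\right|^2=2\Delta\left(1-e^{-\pi\lambda}\right)n_B .
\end{equation}
Using $e^{-\pi\lambda}n_B=e^{-\pi\lambda'}(1+n_B)$, we find
\begin{equation}
\mathcal V+nc\Delta w\to2\Delta\left(1-e^{-\pi\lambda'}\right)\times\begin{cases}1+n_B,&x>0,\\ n_B,&x<0,\end{cases}
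\qquad
\mathcal V-nc\Delta w\to2\Delta\left(1-e^{-\pi\lambda}\right)n_B .
\end{equation}
Substitution in Eq.~(\ref{main}), with $s^2\to1-1/n^2$, gives Eq.~(\ref{planck}) up to relative corrections $O(e^{-\pi\lambda})$.

\subsection{The midpoint rate of the detector model}

Before the short-time approximation is made, the rate of Ref.~\cite{lynch} at zero gap is
\begin{equation}
\frac{d\Gamma_{\rm mid}}{d\omega}=\frac{\alpha n\omega}{2\pi\gamma}\int_{-1}^1dc\,(1-c^2)\int d\tau\left(\gamma^2\beta^2-\sinh^2\frac{\bar a\tau}{2}\right)e^{-iY\sinh(\bar a\tau/2)},\qquad
Y=\frac{2\gamma\omega}{\bar a}(1-n\beta c).
\end{equation}
Here $\tau$ is the proper-time separation of two points, and $\beta$ and $\gamma$ refer to their midpoint. Reference \cite{lynch} linearizes the hyperbolic sine in the exponent but keeps it in the prefactor, although both contribute at order $\bar a^2$. With $u=\sinh(\bar a\tau/2)$, the $\tau$ integral is
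\begin{equation}
\frac2{\bar a}\int du\left[\frac{\gamma^2}{\sqrt{1+u^2}}-\sqrt{1+u^2}\right]e^{-iYu}
=\frac4{\bar a}\left[\gamma^2K_0(|Y|)+{\rm Pf}\,\frac{K_1(|Y|)}{|Y|}\right],
\end{equation}
where Pf denotes the Hadamard finite part. As $\omega\to0$ the bracket is dominated by ${\rm Pf}\,Y^{-2}$. With $c_0=1/n\beta<1$, the angular integral gives
\begin{equation}
\frac{d\Gamma_{\rm mid}}{d\omega}\simeq\frac{\alpha\bar a}{\pi n\gamma^3\beta^2\omega}\left[c_0\ln\frac{1+c_0}{1-c_0}-2\right].
\end{equation}
The last bracket is approximately $1.54$ for $n\beta=1.05$ and $-0.24$ for $n\beta=1.25$. The midpoint rate thus takes both signs, as stated in Sec.~III.

\end{document}
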